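\documentclass[parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\rk}{rk}

\title{Harmonic Morphisms from Homogeneous Spaces with Arbitrary Invariant Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
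\begin{center}\textbf{Abstract}\end{center}
We prove that non-constant complex-valued harmonic morphisms exist locally on every homogeneous Riemannian manifold with $\pi_2\neq0$, and on every compact one with non-zero Euler characteristic. Nothing is assumed about the metric. Indeed, we use a grading of the complexified Lie algebra to construct functions which are harmonic morphisms for all invariant metrics at once. The construction works in any cohomogeneity if the principal isotropy group is not simply connected. We also show that such metric-independent solutions can fail to exist for the isotropy group $SU(2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Complex-valued harmonic morphisms are the Riemannian counterpart of holomorphic functions, and their regular fibres are minimal submanifolds of codimension two. They solve an overdetermined non-linear system, so that even their local existence is a strong condition on the metric. Homogeneity does not guarantee it, as the three-dimensional geometry $\mathrm{Sol}$ shows \cite{BW92}.

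Which homogeneous spaces do carry such maps has been studied since the 1990s, mostly for distinguished metrics such as symmetric or isotropy irreducible ones. We consider this existence problem for \emph{arbitrary} invariant metrics and prove the following result.

\begin{theorem}\label{main}
Let a connected Lie group $G$ act effectively on $M=G/H$, where $H$ is compact and $\dim M>0$. Assume that one of the following holds:
\begin{enumerate}[i)]
\item The identity component $H_0$ of $H$ is not simply connected.
\item $G$ is semisimple and $\rk H=\rk G$.
\end{enumerate}
Then every point of $M$ has a neighborhood $U$ with a real analytic submersion $\Phi:U\to\C^r$, $r\geq1$, such that
\[ D(f\circ\Phi)=0 \]
for all holomorphic functions $f$ and all $G$-invariant linear differential operators $D$ on $M$ with $D1=0$. In particular, each component of $\Phi$ is a submersive harmonic morphism for every $G$-invariant Riemannian metric on $M$.
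\end{theorem}

Here, $\rk G$ denotes the rank of the complexified Lie algebra. The theorem yields an existence criterion which only involves the topology of the manifold:

\begin{corollary}\label{top}
Let $(M,g)$ be a connected homogeneous Riemannian manifold of positive dimension. Suppose that $\pi_2(M)\neq0$, or that $M$ is compact with $\chi(M)\neq0$. Then every point of $M$ has a neighborhood which admits a submersive harmonic morphism to $\C$.
\end{corollary}

Since $\Phi$ does not depend on the metric, the action need not even be transitive:

\begin{corollary}\label{cohom}
Let $G$ be a closed connected group of isometries of a connected Riemannian manifold $N$, whose principal orbit $G/H$ has positive dimension and satisfies i) or ii). Then every point of the open and dense union of the principal orbits has a neighborhood which admits a submersive harmonic morphism to $\C$.
\end{corollary}

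We do not solve the existence problem for all homogeneous spaces. If $H_0$ is simply connected and not of maximal rank, we only obtain sufficient conditions. The following proposition shows that the metric-independent statement is false in that generality, even for isotropy groups of positive dimension. Note that, by Theorem \ref{main}, it always holds for the isotropy group $SO(3)$.

\begin{proposition}\label{counter}
Let $G$ be a compact, simply connected, simple Lie group other than $SU(2)$, $SU(3)$ and $Sp(2)$, and let $H\cong SU(2)$ be the subgroup associated with a long root. If a function on a connected open subset of $G/H$ is a harmonic morphism for every $G$-invariant metric, then it is constant.
\end{proposition}

Section \ref{fund} fixes definitions and notation, Section \ref{hist} reviews earlier work, and Section \ref{prelim} collects what we need about gradings and roots. The core of the article is Section \ref{constr}, where we obtain $\Phi$ from a purely algebraic datum. We find such a datum in case i) in Section \ref{pi1} and in case ii) in Section \ref{maxrank}. Proposition \ref{counter} is proved in Section \ref{why}, and the two corollaries in Section \ref{cors}.

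\section{Fundamentals of Harmonic Morphisms}\label{fund}

The standard reference for this section is the monograph \cite{BW03}.

\begin{definition}
A smooth map $\varphi:(M,g)\to\C$ is a \emph{harmonic morphism} if it pulls back local harmonic functions on $\C$ to local harmonic functions on $M$.
\end{definition}

\begin{proposition}[\cite{Fug,Ish}]\label{FI}
A smooth map $\varphi:(M,g)\to\C$ is a harmonic morphism if and only if
\[ \Delta\varphi=0\qquad\text{and}\qquad g(\nabla\varphi,\nabla\varphi)=0\,, \]
where $g$ is extended complex bilinearly.
\end{proposition}

\begin{remark}\label{square}
As $\Delta(\varphi^2)=2\varphi\Delta\varphi+2g(\nabla\varphi,\nabla\varphi)$, it is equivalent to require that $\varphi$ and $\varphi^2$ are harmonic. The fibres of a submersive harmonic morphism to $\C$ form a conformal foliation by minimal submanifolds \cite{BE}.
\end{remark}

From now on, $G$ is a connected Lie group, $H$ is a compact subgroup and $\pi:G\to M=G/H$ is the projection, with $o=\pi(e)$. We choose an $\Ad(H)$-invariant complement $\mf m$ of $\mf h$ in $\mf g$ and write
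\[ \mf u:=\mf g^\C\,,\qquad\mf v:=\mf h^\C\,,\qquad\mf n:=\mf m^\C\,. \]
If $G$ is semisimple, its Killing form $B$ is negative definite on $\mf h$, and we take $\mf m=\mf h^{\perp_B}$. Elements of $\mf u$ are viewed as left-invariant vector fields, and elements of the enveloping algebra $\mathcal U$ of $\mf u$ as left-invariant differential operators. Let $\mathcal U_+\subset\mathcal U$ be the ideal generated by $\mf u$.

\begin{proposition}[{\cite[Chapter II, Theorem 4.6]{Hel}}]\label{inv}
For every $G$-invariant differential operator $D$ on $M$, there is an $\Ad(H)$-invariant element $E\in\mathcal U$ such that $(D\varphi)\circ\pi=E(\varphi\circ\pi)$ for all smooth functions $\varphi$.
\end{proposition}

Such an element $E$ commutes with $\mf v$, and it lies in $\mathcal U_+$ if $D1=0$.

\section{History of the Existence Problem}\label{hist}

The first examples are due to \textsc{Jacobi} \cite{Jac}, who solved the equations of Proposition \ref{FI} on $\R^3$ by implicitly defined functions. A classical source of examples is complex geometry: by a result of \textsc{Lichnerowicz} \cite{Lic}, holomorphic functions on almost Hermitian manifolds with coclosed fundamental form are harmonic. On the negative side, \textsc{Baird} and \textsc{Wood} \cite{BW92} showed that there are no non-constant local solutions on $\mathrm{Sol}$.

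In 1997, \textsc{Gudmundsson} \cite{Gud} treated the symmetric spaces of rank one. His conjecture that solutions exist on all irreducible symmetric spaces of dimension at least two has guided much of the later work, including the method of eigenfamilies of \textsc{Gudmundsson} and \textsc{Sakovich} \cite{GSa}. \textsc{Gudmundsson} and \textsc{Svensson} \cite{GS09} proved it except for $G_2/SO(4)$ and its dual, and \textsc{Burstall} \cite{Bur} completed the proof.

Less is known beyond symmetric spaces. Solutions on various nilpotent and solvable groups were found in \cite{GS09}. In 2014, \textsc{Gudmundsson} and \textsc{Svensson} \cite{GS14} established local existence on the homogeneous spaces of positive curvature, leaving open the Berger space $Sp(2)/SU(2)$. The recent preprint \cite{Iso} constructs solutions on isotropy irreducible spaces, whose invariant metric is unique up to scale. We are not aware of an earlier general result which covers all invariant metrics, or of a topological criterion such as Corollary \ref{top}.

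Our construction is twistorial in nature. The idea of obtaining harmonic morphisms from complex submanifolds of a twistor space goes back to \textsc{Wood} \cite{Woo}, and a general framework was developed by \textsc{Deschamps}, \textsc{Loubeau} and \textsc{Pantilie} \cite{DLP}. The use of gradings and parabolic subalgebras in twistor theory is due to \textsc{Burstall} and \textsc{Rawnsley} \cite{BR}. What we add is an algebraic condition on the grading which makes the outcome independent of the metric, together with two ways of meeting it.

\section{Preliminaries on Gradings and Roots}\label{prelim}

Let $\gamma\in i\mf h$. Since $H$ is compact, $\ad_\gamma$ is diagonalizable on $\mf u$ with real eigenvalues. Its eigenspaces form a grading
\[ \mf u=\bigoplus_{k\in\R}\mf u^{(k)}\,,\qquad[\mf u^{(k)},\mf u^{(\ell)}]\subset\mf u^{(k+\ell)}\,,\qquad\mf u^{(k)}=\mf v^{(k)}\oplus\mf n^{(k)}\,. \]
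We call the eigenvalues \emph{weights}, also for the action of $\ad_\gamma$ on $\mathcal U$. Symbols such as $\mf u^{(<0)}$ or $\mf u^{(\geq k)}$ denote the corresponding sums of eigenspaces. Complex conjugation interchanges $\mf n^{(k)}$ and $\mf n^{(-k)}$.

\begin{lemma}\label{nonzero}
If $G$ acts effectively and $\gamma\neq0$, then $\mf n^{(<0)}\neq0$.
\end{lemma}
\begin{proof}
The group $H$ preserves a Riemannian metric on the connected manifold $M$, so its representation on $\mf m$ is faithful. Hence $\gamma$ has a non-zero weight on $\mf n$, and the weights are symmetric about zero.
\end{proof}

The next lemma is the familiar existence of minuscule representatives. We include the short proof.

\begin{lemma}\label{minuscule}
If $H_0$ is not simply connected, there is a non-zero $\gamma\in i\mf h$ whose weights on $\mf u$ are integers and whose weights on $\mf v$ lie in $\{-1,0,1\}$.
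\end{lemma}
\begin{proof}
Let $\mf t$ be the Lie algebra of a maximal torus of $H_0$ and put $\Lambda:=\{\gamma\in i\mf t\mid\exp(2\pi i\gamma)=e\}$. The elements of $\Lambda$ have integer weights on $\mf u$. The coroots $H_\beta$ of $H_0$ span a sublattice $\Lambda_0$, and $\pi_1(H_0)\cong\Lambda/\Lambda_0$ \cite[Chapter V, Theorem 7.1]{BtD}. Choose a non-trivial coset and let $\gamma$ be an element of least norm in it, with respect to an inner product invariant under the Weyl group. For every root $\beta$ of $H_0$, we have $2\langle\gamma,H_\beta\rangle=\beta(\gamma)\|H_\beta\|^2$ and therefore
\[ 0\leq\|\gamma-H_\beta\|^2-\|\gamma\|^2=\big(1-\beta(\gamma)\big)\|H_\beta\|^2\,. \]
Applying this to $\pm\beta$ gives $|\beta(\gamma)|\leq1$.
\end{proof}

Now let $\mf u$ be semisimple. We call a root \emph{long} if it has maximal length among the roots of its simple ideal. For such a root $\alpha$, let $\mf s_\alpha\cong\mf{sl}(2,\C)$ be the associated subalgebra, with standard basis $X_\alpha,Y_\alpha,H_\alpha$.

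\begin{lemma}[{\cite[Theorem 4.2]{Wolf}, see also \cite[Lemma 4.1]{GRS}}]\label{long}
If $\alpha$ is a long root, then $|\beta(H_\alpha)|\leq1$ for all roots $\beta\neq\pm\alpha$. Thus, the grading defined by $H_\alpha$ has weights in $\{0,\pm1,\pm2\}$, with $\mf u^{(2)}=\C X_\alpha$ and $\mf u^{(-2)}=\C Y_\alpha$.
\end{lemma}

In this grading, we define a skew-symmetric form $\omega$ on $\mf u^{(-1)}$ by $[a,b]=\omega(a,b)Y_\alpha$. Invariance of the Killing form gives
\begin{equation}\label{omega}
\omega(a,b)\,B(Y_\alpha,X_\alpha)=B(a,[b,X_\alpha])\,.
\end{equation}
Since $\ad_{X_\alpha}$ maps $\mf u^{(-1)}$ bijectively onto $\mf u^{(1)}$, the form $\omega$ is symplectic. In the same way, $[a,b]=\omega(a,b)X_\alpha$ defines a symplectic form on $\mf u^{(1)}$.

\section{Constructing Harmonic Morphisms from Gradings}\label{constr}

\begin{definition}
A \emph{splitting datum} for $G/H$ is a pair $(\gamma,\mf l)$, consisting of a non-zero element $\gamma\in i\mf h$ and a complex subalgebra $\mf l\subset\mf u$, such that
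\[ [\gamma,\mf l]\subset\mf l\qquad\text{and}\qquad\mf u^{(<0)}=\mf l\oplus\mf v^{(<0)} \]
as vector spaces.
\end{definition}

This section is devoted to the following statement.

\begin{theorem}\label{constrthm}
If $G$ acts effectively and $G/H$ admits a splitting datum $(\gamma,\mf l)$, then the conclusion of Theorem \ref{main} holds with $r=\dim\mf l=\dim\mf n^{(<0)}$.
\end{theorem}

Let $\mathbf G$ be the simply connected complex Lie group with Lie algebra $\mf u$, and consider the subalgebra $\mf p:=\mf u^{(\geq0)}$. Because $\mf u=\mf l\oplus\mf p\oplus\mf v^{(<0)}$, the map
\[ \mf l\times\mf p\times\mf v^{(<0)}\to\mathbf G\,,\qquad(a,b,c)\mapsto\exp(a)\exp(b)\exp(c) \]
takes a product of small balls biholomorphically onto a neighborhood $W$ of $e$. We shrink these balls finitely many times without further mention. Using $(a,b,c)$ as coordinates on $W$, we define
\[ \Psi:W\to\mf l\,,\quad\Psi(a,b,c):=a\,,\qquad\text{and}\qquad S:=\{c=0\}\subset W\,. \]
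Let $f$ be a holomorphic function on an open subset of $\mf l$ and put $F:=f\circ\Psi$. All statements about $F$ refer to its domain of definition. Elements of $\mf u$ act on $F$ as holomorphic left-invariant vector fields.

\begin{lemma}\label{first}
\begin{enumerate}[a)]
\item For $A\in\mf v$, we have $AF=0$.
\item Every $X\in\mf p$ is tangent to $S$, and $XF$ vanishes on $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\mf v=\mf v^{(\geq0)}\oplus\mf v^{(<0)}$, for small $t$ we may write
\[ \exp(c)\exp(tA)=\exp(b_t)\exp(c_t)\,,\qquad b_t\in\mf v^{(\geq0)}\,,\quad c_t\in\mf v^{(<0)}\,. \]
As $\mf p$ is a subalgebra containing $b_t$, the product $\exp(b)\exp(b_t)$ lies in $\exp(\mf p)$. Right multiplication by $\exp(tA)$ therefore does not change the coordinate $a$, which proves a). Right multiplication by $\exp(tX)$ only changes the coordinate $b$ of a point of $S$, which proves b).
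\end{proof}

The following lemma is the only place where we use that $\mf l$ is a graded subalgebra.

\begin{lemma}\label{correct}
Let $s\in S$, $k>0$ and $Y\in\mf u^{(-k)}$. Then there is an element $A\in\mf v\cap\mf u^{(\geq-k)}$ such that $Y+A$ is tangent to $S$ at $s$.
\end{lemma}
\begin{proof}
Write $s=\exp(a)\exp(b)$. For $L\in\mf l$ and small $t$, the curve $\exp(a)\exp(tL)\exp(b)$ lies in $S$ because $\mf l$ is a subalgebra. Its velocity at $s$ is the value of the left-invariant field $\Ad_{\exp(-b)}L$. Together with Lemma \ref{first} b), this shows that all elements of
\[ T_k(b):=\Ad_{\exp(-b)}\big((\mf l\cap\mf u^{(\geq-k)})\oplus\mf p\big) \]
are tangent to $S$ at $s$. Since $b\in\mf p$, we have $T_k(b)\subset\mf u^{(\geq-k)}$. We claim that
\[ \mf u^{(\geq-k)}=T_k(b)\oplus\big(\mf v^{(<0)}\cap\mf u^{(\geq-k)}\big)\,. \]
For $b=0$, this holds because $\mf l$ and $\mf v^{(<0)}$ are graded complements in $\mf u^{(<0)}$. The condition is open, and only finitely many spaces $\mf u^{(\geq-k)}$ occur. So it holds for all $k$ and all small $b$. Now decompose $Y$ accordingly.
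\end{proof}

\begin{proposition}\label{vanish}
If $E\in\mathcal U_+$ is a sum of elements of non-negative weight, then $EF$ vanishes on $S$.
\end{proposition}
\begin{proof}
Choose a basis of $\mf u$ consisting of weight vectors, ordered by non-decreasing weight. By the Poincar\'e--Birkhoff--Witt theorem, $E$ is a linear combination of ordered monomials $X_1\cdots X_N$ with $N\geq1$ and non-negative total weight. We argue by induction on the maximal length $N$, and may assume that $E$ is a single monomial.

Suppose that $X_1$ has non-negative weight, which is always the case for $N=1$. Then all factors lie in $\mf p$. By Lemma \ref{first} b), $X_NF$ vanishes on $S$ and the remaining factors are tangent to $S$. Hence $EF$ vanishes on $S$.

Otherwise, $E=YE'$, where $Y\in\mf u^{(-k)}$ for some $k>0$ and $E'$ is a monomial of length $N-1\geq1$ and weight at least $k$. By induction, $E'F$ vanishes on $S$. Fix $s\in S$ and choose $A$ as in Lemma \ref{correct}. Then $(Y+A)E'F$ vanishes at $s$. Using $AF=0$, we obtain
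\[ (EF)(s)=-(AE'F)(s)=-([A,E']F)(s)\,. \]
The commutator $[A,E']$ lies in $\mathcal U_+$ and has length at most $N-1$. All its weights are non-negative, since those of $A$ are at least $-k$. By induction, the right-hand side is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constrthm}]
By homogeneity, it suffices to work near $o$. The inclusion $\mf g\subset\mf u$ integrates to a local homomorphism $\iota$ from $G$ to $\mathbf G$. Composition with $\iota$ intertwines the actions of $\mathcal U$ on holomorphic functions on $\mathbf G$ and on smooth functions on $G$. By Lemma \ref{first} a), the map $\Psi\circ\iota$ is annihilated by $\mf h$. Near $e$, it is therefore of the form $\Phi\circ\pi$ for a real analytic map $\Phi:U\to\mf l\cong\C^r$ on a neighborhood of $o$. We have $r\geq1$ by Lemma \ref{nonzero}.

Let $D$ be an invariant operator with $D1=0$, and let $E\in\mathcal U_+$ represent it as in Proposition \ref{inv}. Since $E$ commutes with $\mf v$, it has weight zero, and so $EF$ vanishes on $S$ by Proposition \ref{vanish}. Moreover, $A(EF)=E(AF)=0$ for $A\in\mf v$, so that $EF$ is constant along the curves $s\exp(tc)$ with $s\in S$ and $c\in\mf v^{(<0)}$. Thus, $EF=0$ everywhere, and $D(f\circ\Phi)=0$.

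The differential of $\Psi$ at $e$ is the projection onto $\mf l$ along $\mf p+\mf v$. Hence, the differentials at $o$ of the components of $\Phi$ form a basis of the annihilator of $\mf n^{(\geq0)}$ in $\mf n^*$. Their complex conjugates annihilate $\mf n^{(\leq0)}$. The two annihilators intersect trivially, so $\Phi$ is a submersion near $o$.

Finally, the Laplacian of any invariant metric annihilates each component of $\Phi$ as well as its square. By Remark \ref{square}, the components are harmonic morphisms.
\end{proof}

\section{Isotropy Groups Which Are Not Simply Connected}\label{pi1}

The first way of finding a splitting datum is to make $\mf v^{(<0)}$ so small that it misses all commutators.

\begin{proposition}\label{short}
Suppose that $\gamma\in i\mf h$ is non-zero, has integer weights on $\mf u$, and has weights in $\{-1,0,1\}$ on $\mf v$. Then $\gamma$ and
\[ \mf l:=\mf n^{(-1)}\oplus\mf u^{(\leq-2)} \]
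form a splitting datum.
\end{proposition}
\begin{proof}
The space $\mf l$ is a graded complement of $\mf v^{(<0)}=\mf v^{(-1)}$ in $\mf u^{(<0)}$. It is a subalgebra because $[\mf l,\mf l]\subset\mf u^{(\leq-2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case i)]
Combine Lemma \ref{minuscule}, Proposition \ref{short} and Theorem \ref{constrthm}.
\end{proof}

\begin{example}
Consider the Stiefel manifold $SO(n)/SO(n-k)$ of orthonormal frames $x=(x_1,\dots,x_k)$ in $\R^n$, where $1\leq k\leq n-2$. Let $\gamma$ have eigenvalues $\pm1$ on $e_{k+1}\pm ie_{k+2}$ and vanish on the orthogonal complement of these vectors. Then $\mf p$ is the stabilizer of the null line through $e_{k+1}+ie_{k+2}$. After identifying $\mf l$ with $\C^k$, the element $\exp(a)$ moves this line to the line through
\[ \xi(a)=\big(2a,\;1-a\cdot a,\;i(1+a\cdot a),\;0,\dots,0\big)\,. \]
Since $\exp(c)$ fixes $e_1,\dots,e_k$, the value $a=\Phi(x)$ is the solution near $0$ of
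\[ \xi(a)\cdot x_1=\ldots=\xi(a)\cdot x_k=0\,. \]
Every holomorphic function of $a$ is thus a harmonic morphism for every $SO(n)$-invariant metric. For $k=1$, this is a formula of \textsc{Jacobi}'s type on the round sphere.
\end{example}

\begin{example}
The Berger space $Sp(2)/SU(2)=SO(5)/SO(3)$ has effective isotropy group $SO(3)$. The weights on $\mf n$ are $-3,\dots,3$, so we obtain a local submersion to $\C^3$ whose components are harmonic morphisms.
\end{example}

\section{Isotropy Groups of Maximal Rank}\label{maxrank}

If $H_0$ is simply connected, there is no element as in Lemma \ref{minuscule} in the lattice $\Lambda$. For spaces such as $F_4/Spin(8)$, we use the symplectic form attached to a long root instead.

\begin{proposition}\label{contact}
Let $G$ be semisimple and let $\alpha$ be a long root of $\mf u$ such that $\mf s_\alpha\subset\mf v$ and $H_\alpha\in i\mf h$. If the grading defined by $\gamma=H_\alpha$ satisfies
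\[ \dim\mf n^{(-1)}\leq\dim\mf v^{(-1)}\,, \]
then $\gamma$ is part of a splitting datum.
\end{proposition}
\begin{proof}
The map $\ad_{X_\alpha}$ preserves $\mf v$ and $\mf n$, which are $B$-orthogonal. By \eqref{omega}, the decomposition $\mf u^{(-1)}=\mf v^{(-1)}\oplus\mf n^{(-1)}$ is therefore $\omega$-orthogonal, and both summands are symplectic. Using Darboux bases and the assumption on dimensions, we find a linear map $j:\mf n^{(-1)}\to\mf v^{(-1)}$ with $\omega(ja,jb)=-\omega(a,b)$. Its graph
\[ \mf l:=\{a+ja\mid a\in\mf n^{(-1)}\}\subset\mf u^{(-1)} \]
is isotropic, and hence an Abelian subalgebra. By Lemma \ref{long}, it is a complement of $\mf v^{(<0)}=\mf v^{(-1)}\oplus\C Y_\alpha$ in $\mf u^{(<0)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case ii)]
By Theorem \ref{constrthm}, it suffices to find a splitting datum. Let $\mf t\subset\mf h$ be a maximal Abelian subalgebra. Then $\mf t^\C$ is a Cartan subalgebra of $\mf u$, the roots are real on $i\mf t$, and $\mf v$ is the sum of $\mf t^\C$ and certain root spaces. Fix a simple ideal $\mf u'$ of $\mf u$. It is invariant under complex conjugation, which sends each root to its negative. As the action is effective, $\mf u'$ is not contained in $\mf v$. There are three cases.

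\emph{Some long root $\alpha$ of $\mf u'$ is not a root of $\mf v$.} By Lemma \ref{long}, the weights of $H_\alpha$ on $\mf v$ lie in $\{-1,0,1\}$, so Proposition \ref{short} applies. This covers all types with a single root length.

\emph{The ideal $\mf u'$ is of type $B_n$ or $C_n$.} In the standard coordinates, we take $\gamma=(1,0,\dots,0)$ for $B_n$ and $\gamma=(\frac12,\dots,\frac12)$ for $C_n$. All weights on $\mf u$ lie in $\{-1,0,1\}$, so Proposition \ref{short} applies again.

\emph{The ideal $\mf u'$ is of type $G_2$ or $F_4$, and all its long roots are roots of $\mf v$.} Let $\alpha$ be one of them. For $G_2$, the roots $\beta$ with $\beta(H_\alpha)=1$ are two long and two short ones. For $F_4$ and $\alpha=e_1+e_2$, they are the eight long roots $e_i\pm e_j$ with $i\in\{1,2\}$, $j\in\{3,4\}$, and the six short roots
\[ e_1\,,\qquad e_2\,,\qquad\tfrac12(e_1+e_2\pm e_3\pm e_4)\,. \]
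Only short roots can contribute to $\mf n$. Therefore $\dim\mf n^{(-1)}\leq\dim\mf v^{(-1)}$, and Proposition \ref{contact} applies.
\end{proof}

\begin{remark}
Splitting data also exist on many spaces to which Theorem \ref{main} does not apply. Proposition \ref{contact} covers $E_6/F_4$, where the two dimensions are $6$ and $14$. It also covers the quaternionic Stiefel manifolds $Sp(n)/Sp(k)$ with $k<n<2k$, where they are $2(n-k)$ and $2(k-1)$. Furthermore, if $\mf h\neq0$ and $\mf u=\mf v\oplus\mf a$ for an ideal $\mf a$, then $(\gamma,\mf a^{(<0)})$ is a splitting datum for every $\gamma\neq0$. This includes all spaces $(H\ltimes L)/H$ with $\dim H>0$.
\end{remark}

\section{Why Isotropy of Positive Dimension Is Not Enough}\label{why}

We now turn to the spaces $G/SU(2)$ of Proposition \ref{counter}. Here $\mf v=\mf s_\alpha$ for a long root $\alpha$, and we use the grading defined by $H_\alpha$. By Lemma \ref{long},
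\[ \mf n=\mf u^{(-1)}\oplus\mf n^{(0)}\oplus\mf u^{(1)}\,, \]
and $\mf n^{(0)}$ commutes with $\mf v$. The dimension of $\mf u^{(1)}$ is $2h^\vee-4$, where $h^\vee$ is the dual Coxeter number. The three excluded groups are those with $h^\vee\leq3$, so $\dim\mf u^{(1)}\geq4$.

\begin{proof}[Proof of Proposition \ref{counter}]
Let $\varphi$ be a harmonic morphism for all invariant metrics and put $F:=\varphi\circ\pi$. An invariant metric corresponds to a positive definite element $q=\sum_iZ_i^2$ of $(S^2\mf m)^H$, where $(Z_i)$ is an orthonormal basis of $\mf m$. Since $G$ is unimodular, its Laplacian is represented by $\sum_iZ_i^2\in\mathcal U$, which is the symmetrization $\sigma(q)$. Both equations of Proposition \ref{FI} are linear in $q$, and the positive definite elements span $(S^2\mf n)^H$. Consequently,
\begin{equation}\label{allq}
\sigma(q)F=0\quad\text{and}\quad q(dF,dF)=0\qquad\text{for all }q\in(S^2\mf n)^H\,.
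\end{equation}
Taking $q=Z^2$ with $Z\in\mf n^{(0)}$ in the second equation gives $ZF=0$. Thus, $F$ is annihilated by $\mf u^{(0)}$, $X_\alpha$ and $Y_\alpha$.

For $a\in\mf u^{(1)}$, put $a':=[Y_\alpha,a]\in\mf u^{(-1)}$. Then
\[ [X_\alpha,a]=0\,,\qquad[X_\alpha,a']=a\,,\qquad[Y_\alpha,a']=0\,. \]
It follows that $ab'-ba'\in S^2\mf n$ is $H$-invariant for all $a,b\in\mf u^{(1)}$. The commutators $[a,b']$ and $[b,a']$ lie in $\mf u^{(0)}$ and annihilate $F$. The first equation of \eqref{allq} therefore reads
\[ (ab'-ba')F=0\,, \]
where the products are now taken in $\mathcal U$. We apply $c\in\mf u^{(1)}$ and sum over the cyclic permutations of $(a,b,c)$ to obtain
\[ \big([a,b]\,c'+[b,c]\,a'+[c,a]\,b'\big)F=0\,. \]
Now $[a,b]=\omega(a,b)X_\alpha$ and $X_\alpha c'F=[X_\alpha,c']F=cF$. Hence,
\[ \omega(a,b)\,cF+\omega(b,c)\,aF+\omega(c,a)\,bF=0\,. \]
Given $c$, the inequality $\dim\mf u^{(1)}\geq4$ allows us to choose $a$ and $b$ in the $\omega$-orthogonal complement of $c$ with $\omega(a,b)=1$. So $cF=0$, and then also $c'F=[Y_\alpha,c]F=0$. All of $\mf u$ annihilates $F$, and $\varphi$ is constant.
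\end{proof}

\begin{remark}
The proposition does not exclude that each single invariant metric on these spaces admits a harmonic morphism of its own. We do not know whether this is the case.
\end{remark}

\section{Deriving the Corollaries}\label{cors}

\begin{proof}[Proof of Corollary \ref{top}]
Let $G$ be the identity component of the isometry group of $(M,g)$. It acts effectively and transitively, with compact isotropy group $H$. Since $\pi_2(G)=0$, the homotopy sequence of $H\to G\to M$ embeds $\pi_2(M)$ into $\pi_1(H_0)$. If $\pi_2(M)\neq0$, we are therefore in case i) of Theorem \ref{main}.

If $M$ is compact with $\chi(M)\neq0$, then $G$ is compact and $H$ contains a maximal torus of $G$ by the theorem of \textsc{Hopf} and \textsc{Samelson} \cite{HS}. The center of $G$ lies in this torus, so it acts trivially on $M$ and is trivial. Hence $G$ is semisimple, and we are in case ii).
\end{proof}

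\begin{proof}[Proof of Corollary \ref{cohom}]
The action is proper. By the slice theorem, each principal orbit has an invariant neighborhood which is equivariantly diffeomorphic to $G/H\times V$, where $V$ is a ball on which $G$ acts trivially. An element acting trivially on $G/H$ is thus an isometry which fixes an open set, so $G$ acts effectively on $G/H$.

Let $\mathrm{pr}:G/H\times V\to G/H$ be the projection. For each $y\in V$, the formula
\[ (D_y\psi)(x):=\Delta_N(\psi\circ\mathrm{pr})(x,y) \]
defines a $G$-invariant differential operator on $G/H$ with $D_y1=0$. If $\varphi$ is a component of the map $\Phi$ from Theorem \ref{main}, then $D_y\varphi=D_y(\varphi^2)=0$ for all $y$. By Remark \ref{square}, the submersion $\varphi\circ\mathrm{pr}$ is a harmonic morphism.
\end{proof}

\end{document}
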